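\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diag}{\operatorname{diag}}

\title[V-states of every symmetry for the lake equation]{Rotating vortices for the lake equation: all symmetries, rough depths and global branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniformly rotating vortex patches for the lake equation with a radial depth $b$. Such patches were known to bifurcate from discs and annuli when the symmetry $m$ is large and $b$ is $C^2$, positive and constant at infinity. We show that they bifurcate from every disc for every $m\ge1$. The depth need only be locally bounded, with $1/b$ locally integrable and finite volume near the centre, so it may jump or vanish. For annuli we determine the bifurcation values, apart from at most two double roots, and we show by an example that a resonance can destroy a branch of low symmetry. Finally, we continue the branches globally, allowing overhanging boundaries. They reach a patch with a stagnation point on its boundary, or leave every compact part of the lake, or, for annuli, join each other.
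\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model and earlier work}
The lake equation governs the averaged horizontal velocity $v$ of an ideal fluid in a shallow basin of depth $b$. In terms of the vorticity $\omega$ and the stream function $\psi$ it reads
\begin{equation}\label{lake}
\partial_t\Big(\frac\omega b\Big)+v\cdot\nabla\Big(\frac\omega b\Big)=0,\qquad bv=-\nabla^\perp\psi,\qquad -\operatorname{div}\Big(\frac{\nabla\psi}{b}\Big)=\omega .
\end{equation}
The case $b\equiv1$ is the Euler equation. For the Cauchy problem with vanishing or rough depth we refer to \cite{BM,LNP}. Since $\omega/b$ is transported, a patch $\omega=b\one_D$ remains a patch. It is called a V-state when $D$ rotates rigidly at some angular velocity $\Omega$. If $b$ is radial, centred discs and annuli are V-states for every $\Omega$.

For the Euler equation, $m$-fold V-states were computed by Deem and Zabusky \cite{DZ} and constructed by Burbea \cite{Bu}; see also \cite{HMV}. Annuli were treated in \cite{HHMV,HM}, and circular basins in \cite{HHHM}. Hassainia, Masmoudi and Wheeler \cite{HMW} extended Burbea's branches to global curves of polar graphs, along which the minimum on the boundary of the angular component of the relative velocity tends to zero. Recently Huang, Tong and Zheng \cite{HTZ} constructed V-states with right-angled corners for $m\ge12$. General local theories for other active scalars are developed in \cite{HXX1,HXX2}, and helical flows, which also involve variable coefficients, are studied in \cite{CFLQ}.

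The work closest to ours is that of Hmidi, Houamed, Roulley and Zerguine \cite{HHRZ}. They take $b$ radial, $C^2$, positive and constant outside a ball. They obtain $m$-fold V-states near a disc for $m>M(a,b)$, and near an annulus for $m>N(a_1,a_2,b)$. The thresholds come from a perturbative study of the spectrum, and the second one is not explicit. They also leave open whether rotating patches exist when the depth vanishes somewhere. We know of no later work on these questions.

\subsection{Main results}

\subsubsection*{Conditions on $b$}
The lake is $\{R_-<|x|<R_+\}$, where $0\le R_-<R_+\le\infty$. The depth is a measurable function of $r=|x|\in I=(R_-,R_+)$, positive almost everywhere, such that
\begin{equation}\label{H}\tag{H}
b\in L^\infty_\loc(I),\qquad \frac1b\in L^1_\loc(I),\qquad B(r):=\int_{R_-}^r\tau b(\tau)\,d\tau<\infty\quad(r\in I).
\end{equation}
Shores are impermeable, and the circulation around the inner one is zero. The corresponding stream function is defined in Section \ref{sec:ell}. It agrees with that of \cite{HHRZ} under their assumptions. We write $\Lambda_n(r,r')$ for the Dirichlet Green function on $I$ of
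\[
u\mapsto-\Big(\frac rb\,u'\Big)'+\frac{n^2}{rb}\,u .
\]

We use the coordinates $y=B(|x|)$ and $\theta\in\T=\R/2\pi\mathbb Z$, in which $b\,dx=dy\,d\theta$. A pair $(\Omega,D)$ is a \emph{V-state} if
\[
\Psi:=\psi+\Omega y
\]
is locally constant on $\partial D$. It then gives a rotating weak solution of \eqref{lake} (Lemma \ref{lem:contour}).

Fix one radius $a_1=a$ (the case $N=1$) or two radii $a_2<a_1$ (the case $N=2$) in $I$, and put $y_j=B(a_j)$. For small $g\in C(\T)^N$ with zero mean, let
\[
D_g=\{y<y_1+g_1(\theta)\}\quad(N=1),\qquad D_g=\{y_2+g_2(\theta)<y<y_1+g_1(\theta)\}\quad(N=2).
\]
Thus $D_0$ is a disc (minus the island, if there is one) or an annulus. The zero mean fixes the volume enclosed by each boundary. We call $(\Omega,g)$ a \emph{solution} if $(\Omega,D_g)$ is a V-state, and we measure $g$ in the supremum norm.

An \emph{$m$-branch at $\Omega_*$} is a continuous curve of solutions $(\Omega(\xi),g(\xi))$, $|\xi|<\xi_0$, even and $2\pi/m$-periodic in $\theta$, with
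\[
\Omega(0)=\Omega_*,\qquad g(\xi)=\xi\,p\cos(m\theta)+o(\xi),\qquad p\in\R^N\setminus\{0\}.
\]
We denote by $\Sigma_m$ the set of all $\Omega_*$ such that $(\Omega_*,0)$ is a limit of $2\pi/m$-periodic solutions with $g\neq0$. This set is closed.

Our first result removes the threshold for discs.

\begin{thm}\label{thm1}
Assume \eqref{H}, let $a\in I$, and set $Q=B(a)/a^2$. The numbers
\[
\Omega_m=Q-\Lambda_m(a,a)
\]
increase strictly to $Q$. For every $m\ge1$ there is an $m$-branch at $\Omega_m$, and every solution near $(\Omega_m,0)$ with $g\neq0$ is a rotation of a member of this branch. Moreover, $\Sigma_m=\{\Omega_{km}:k\ge1\}\cup\{Q\}$.
\end{thm}

\begin{rem}
For $b=r^\kappa$ on the plane, with $\kappa>-2$, the modes are the powers $r^{\kappa/2\pm\sqrt{n^2+\kappa^2/4}}$. Hence
\[
\Omega_m=a^\kappa\Big(\frac1{\kappa+2}-\frac1{\sqrt{4m^2+\kappa^2}}\Big).
\]
This is Burbea's value when $\kappa=0$, and it is negative when $\kappa>m^2-1$.
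\end{rem}

For an annulus we set $Q=(y_1-y_2)/a_1^2$, $\Lambda_n^{ij}=\Lambda_n(a_i,a_j)$ and
\begin{gather*}
\lambda_n^\pm=\Lambda_n^{11}+\Lambda_n^{22}\pm2\Lambda_n^{12},\qquad \Delta_n=(Q-\lambda_n^+)(Q-\lambda_n^-),\\
\Omega_n^\pm=\tfrac12\big(Q+\Lambda_n^{22}-\Lambda_n^{11}\pm\sqrt{\Delta_n}\big)\qquad\text{when }\Delta_n\ge0 .
\end{gather*}
We shall see that both sequences $\lambda_n^-<\lambda_n^+$ decrease strictly to $0$. Let $m_+$ be the least $n$ with $\lambda_n^+<Q$, and let $m_-\ge0$ be the number of $n$ with $\lambda_n^->Q$. Then $\Delta_n>0$ exactly when $n\le m_-$ or $n\ge m_+$, and $\Delta_n=0$ for at most two values of $n$.

\begin{thm}\label{thm2}
Assume \eqref{H}, let $a_2<a_1$ belong to $I$, and let $m\ge1$.
\begin{enumerate}
\item If $m\ge m_+$, then $0<\Omega_m^-<\Omega_m^+<Q$, and there is an $m$-branch at each of $\Omega_m^\pm$.
\item If $m\le m_-$, there is an $m$-branch at each of $\Omega_m^\pm$, unless that value equals $0$, $Q$, or one of the numbers $\Omega_{km}^\pm$ with $k\ge2$. These exceptional values all lie in $[0,Q]$.
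\item If $\Delta_m<0$, there is no $m$-branch. In all cases,
\[
\{0,Q\}\cup\{\Omega^\pm_{km}:k\ge1,\ \Delta_{km}>0\}\subset\Sigma_m\subset\{0,Q\}\cup\{\Omega^\pm_{km}:k\ge1,\ \Delta_{km}\ge0\}.
\]
\item The non-resonance condition in \textup{(2)} cannot be dropped. For each $m\ge2$ there are an annulus and a smooth positive depth on $\R^2$, constant at infinity, such that $\Delta_m>0$, $0<\Omega_m^-<Q$, and every solution near $(\Omega_m^-,0)$ is $2m$-fold symmetric.
\end{enumerate}
\end{thm}

\begin{rem}
For $b\equiv1$, the condition $m\ge m_+$ is the condition $1+(a_2/a_1)^m<\frac m2(1-a_2^2/a_1^2)$ of \cite{HHMV}. We do not decide the double roots $\Delta_m=0$. Already for the Euler equation, bifurcation occurs at some double roots and fails at others \cite{HM}. Nor do we decide whether an $m$-branch exists when $\Omega_m^\pm\in\{0,Q\}$.
\end{rem}

We turn to large amplitudes. Let $N=1$ and $\Omega_*=\Omega_m$, or let $N=2$, $m\ge m_+$ and $\Omega_*\in\{\Omega_m^+,\Omega_m^-\}$. We call a V-state $(\Omega,D)$ \emph{regular} if it has the following properties.
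\begin{itemize}
\item There are $N$ disjoint Jordan curves $\Gamma_j$, of class $C^1$ in $(y,\theta)$ and winding around the origin, such that $D$ lies inside $\Gamma_1$ and, if $N=2$, outside $\Gamma_2$. The volume enclosed by $\Gamma_j$ is $2\pi y_j$.
\item The function $\one_D$ is even and $2\pi/m$-periodic in $\theta$, and nonincreasing for $\theta\in(0,\pi/m)$.
\item The outer normal derivative of $\Psi$ is negative on $\partial D$.
\end{itemize}
The curves need not be polar graphs. Let $\mathcal S$ consist of the regular V-states with $D\ne D_0$, together with $(\Omega_m,D_0)$ if $N=1$, or both $(\Omega_m^\pm,D_0)$ if $N=2$. Convergence in $\mathcal S$ means convergence of $\Omega$ and Hausdorff convergence of the $\Gamma_j$. Let $\mathcal C$ be the connected component of $(\Omega_*,D_0)$ in $\mathcal S$.

\begin{thm}\label{thm3}
Assume \eqref{H}. Near $(\Omega_*,D_0)$, the set $\mathcal C$ is one half of the $m$-branch. Moreover, at least one of the following holds.
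\begin{enumerate}
\item[(a)] The boundaries of the patches in $\mathcal C$ do not stay in a compact subset of $\{R_-<|x|<R_+\}$.
\item[(b)] A sequence in $\mathcal C$ converges, in $\R\times L^1(b\,dx)$, to a non-radial V-state whose boundary contains a stagnation point $\nabla_{y,\theta}\Psi=0$ on an axis of symmetry.
\item[(c)] $N=2$, and $\mathcal C$ contains both $(\Omega_m^+,D_0)$ and $(\Omega_m^-,D_0)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Suppose that the lake is the plane, that $b$ lies between two positive constants, and that $m\ge2$. Unless \textup{(c)} holds,
\[
\inf_{(\Omega,D)\in\mathcal C}\ \inf_{x\in\partial D}|v(x)-\Omega x^\perp|=0 .
\]
\end{cor}

\begin{rem}
For $b\equiv1$ and $N=1$, the corollary concerns the whole relative velocity, whereas \cite{HMW} concerns its angular component. On the other hand, $\mathcal C$ is only a connected set and not a curve. We do not prove the conjecture of \cite{HMW} that the branches end in corners. Alternative (a) does occur for $b\equiv1$: translated discs realize it for $m=1$, and Kirchhoff ellipses for $m=2$.
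\end{rem}

\subsubsection*{Comments on the assumptions}
Condition \eqref{H} allows steps in the bottom and any behaviour at infinity. The depth may vanish to any order at the origin or at a shore. It may also vanish on interior circles, including the boundary of the patch, as $|r-a|^{1/2}$ does. This answers the question of \cite{HHRZ} for these kinds of degeneracy. If $1/b$ is not integrable near some radius, then every function of finite energy is constant on that circle, which therefore acts as a shore. So the second condition in \eqref{H} says that we look at a single basin. When $b$ is positive and $C^2$, the local branches consist of $C^{1,\alpha}$ curves for all $\alpha<1$, as in \cite{HHRZ}; see Remark \ref{rem:reg}.

\subsection{Difficulties and plan of the proofs}
The analysis of \cite{HHRZ} rests on splitting the Green function into a logarithm and a smoother remainder, following \cite{DS}. This splitting needs derivatives of $b$, and it controls the spectrum only at high modes. We work instead with the one-dimensional Green functions $\Lambda_n$. The classical Dirichlet principle shows that they decrease with $n$ as quadratic forms, which gives the spectral information at every mode. In a suitable radial variable, their estimates use only an upper bound for $b$. We also leave the boundary equation undifferentiated, so that the bifurcation argument takes place in $C(\T)$. This occupies Sections \ref{sec:ell}--\ref{sec:dc}. The example in Theorem \ref{thm2}(4) is a $2{:}1$ resonance, like that of Wilton ripples \cite{Wi}, between modes of opposite signature.

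Section \ref{sec:global} applies Rabinowitz's argument \cite{Ra} in a convex set of monotone functions, in the manner of \cite{Da,KN}. The map we use replaces a patch by a level set of its stream function. A map of this kind, which also preserves monotonicity, appears in \cite{HTZ}. Its order properties come here from Bernstein's theorem, which is used in a different way in \cite{HXX1}.

\section{On the elliptic problem with a rough radial coefficient}\label{sec:ell}

\subsection{The Fourier modes}
Define a radial variable $s$ by $ds=b\,dr/r$, let $J$ be its range, and put $w=b^{-2}$. By \eqref{H}, $w\in L^1_\loc(J,ds)$, and $w$ is locally bounded below by a positive constant. Since $dy=r^2ds$, the map $s\mapsto y$ is a $C^1$ diffeomorphism. We use $r$, $s$ and $y$ interchangeably as arguments. With $\omega=bf$, the elliptic equation in \eqref{lake} and its energy become
\begin{equation}\label{ell}
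-\partial_s^2\psi-w\,\partial_\theta^2\psi=r^2f,\qquad \int\frac{|\nabla\psi|^2}{b}\,dx=\iint(\psi_s^2+w\psi_\theta^2)\,ds\,d\theta .
\end{equation}
For $\nu>0$ let
\[
E_\nu(u,\varphi)=\int_J(u'\varphi'+\nu^2wu\varphi)\,ds .
\]
Let $H$ be the closure, for any of these equivalent inner products, of the compactly supported $H^1$ functions. Point evaluations are continuous on $H$, and $H$ is stable under truncations. We define $\Lambda_\nu(\cdot,s')\in H$ by
\[
E_\nu(\Lambda_\nu(\cdot,s'),\varphi)=\varphi(s')\qquad(\varphi\in H).
\]
This is the Green function of the introduction, and it is symmetric.

\begin{lem}\label{lem:green}
The following properties hold.
\begin{enumerate}
\item $\Lambda_\nu>0$ and $|\partial_s\Lambda_\nu|\le1$.
\item For each compact interval $K\subset J$ there are $c,C>0$ such that
\[
\nu\Lambda_\nu(s,s')+|\partial_s\Lambda_\nu(s,s')|\le Ce^{-c\nu|s-s'|}\qquad(s,s'\in K,\ \nu\ge1).
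\]
\item For distinct points $s_j$ and $p\neq0$, the quantity $\sum_{i,j}p_ip_j\Lambda_\nu(s_i,s_j)$ decreases strictly in $\nu$, with limit $0$.
\item There are positive measures $\rho_{s,s'}$ on $(0,\infty)$ with $\Lambda_\nu(s,s')=\int e^{-\nu^2t}\,d\rho_{s,s'}(t)$ for all $\nu>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=\Lambda_\nu(\cdot,s')$, so that $u''=\nu^2wu-\delta_{s'}$.

(1) Testing with the negative part of $u$ gives $u\ge0$. Testing with $(u-u(s_0))_+\one_{s<s_0}$, for $s_0<s'$, shows that $u$ is nondecreasing to the left of $s'$. Likewise it is nonincreasing to the right. It is convex on each side, and $u'$ jumps by $-1$, so $|u'|\le1$. We have $u(s')=E_\nu(u,u)>0$. A zero of $u$ would be a double zero, which is excluded by uniqueness for the differential equation.

(2) Let $b\le\beta$ on a compact $d$-neighbourhood of $K$, and put $\kappa=\nu/\beta$. To the left of $s'$ in this neighbourhood we have $u''\ge\kappa^2u$. The function $q=u'/u\ge0$ satisfies $q'\ge\kappa^2-q^2$. Hence $q(s'-)\ge\kappa\tanh(\kappa d)$, and so $\kappa u(s')\le\coth(d/\beta)$. Since $(u'+\kappa u)'\ge\kappa(u'+\kappa u)$, we get
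\[
(u'+\kappa u)(s)\le Ce^{-\kappa(s'-s)}\qquad(s<s').
\]
The case $s>s'$ is the same.

(3) The quantity equals
\[
\max_{\varphi\in H}\Big(2\sum_jp_j\varphi(s_j)-E_\nu(\varphi,\varphi)\Big).
\]
The maximizer is nonzero, and $E_\nu(\varphi,\varphi)$ increases strictly with $\nu$ when $\varphi\ne0$. The limit follows from (2).

(4) Write $\lambda=\nu^2$ and $u_\lambda=\Lambda_\nu(\cdot,s')$. Define $R_\lambda:H\to H$ by $E_\nu(R_\lambda h,\varphi)=\int wh\varphi\,ds$. This operator has norm at most $1/\lambda$ for $E_\nu$, and it preserves nonnegativity by the test used in (1). We have $u_\mu=u_\lambda+(\lambda-\mu)R_\lambda u_\mu$. Thus $u_\mu=\sum_k(\lambda-\mu)^kR_\lambda^ku_\lambda$ for $\mu$ near $\lambda$, and $\lambda\mapsto u_\lambda(s)$ is completely monotone. Bernstein's theorem gives the representation. There is no atom at $t=0$, by (2).
\end{proof}

\subsection{The kernel and the stream function}
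Let $f$ be bounded, zero near $R_+$, and radial near $R_-$. Denote its angular Fourier coefficients by $\hat f_n$. Up to a constant, the stream function is
\begin{equation}\label{psi}
\psi_f=\bar\psi+\sum_{n\ne0}e^{in\theta}\int\Lambda_{|n|}(y,y')\hat f_n(y')\,dy',\qquad \partial_y\bar\psi=-\frac1{r^2}\int_0^y\hat f_0\,dy' .
\end{equation}
The sum is the finite-energy solution of \eqref{ell}, with Dirichlet conditions, for the non-radial part of $f$. The formula for $\bar\psi$ expresses that the inner circulation is zero. Under the assumptions of \cite{HHRZ}, \eqref{psi} is the solution constructed in their Appendix B. Indeed, by Hardy's inequality, an element of $\dot H^1(\R^2)$ with zero angular mean can be cut off near $0$ and $\infty$.

Put $f_0=\one_{D_0}$. In the next lemma, $K$ is a compact radial interval, and $f$ equals $f_0$ outside $K\times\T$. We set
\[
G(y,y';\theta)=-\frac{(s-s')_+}{2\pi}+\frac1\pi\sum_{n\ge1}\Lambda_n(y,y')\cos(n\theta),
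\]
and we let $G_M$ be the same expression with the sum stopped at $M$.

\begin{lem}\label{lem:pot}
The following properties hold.
\begin{enumerate}
\item With a fixed normalization of $\bar\psi$, the affine map $f\mapsto\psi_f$ is continuous and compact from $L^4(K\times\T)$ to $C^1(K\times\T)$.
\item As $M\to\infty$, $\sup_{K\times K}|G-G_M|\to0$ in $L^1(\T)$. For bounded $f$ we have, up to a constant,
\[
(\psi_f-\psi_{f_0})(y,\theta)=\iint G(y,y';\theta-\eta)(f-f_0)(y',\eta)\,dy'd\eta .
\]
\item Let $f$ be bounded, even, $2\pi/m$-periodic and nonincreasing for $\theta\in(0,\pi/m)$. Then $A(f):=\iint f\cos(m\theta)\,dy\,d\theta$ is nonnegative, and it vanishes only if $f$ is radial. Moreover,
\[
-\partial_\theta\psi_f\ge c\,A(f)\sin(m\theta)\quad\text{on }K\times[0,\pi/m],
\]
where $c>0$ does not depend on $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:green}(2) and the Cauchy--Schwarz and H\"older inequalities, the modes $|n|>M$ contribute to the $C^1$ norm at most
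\[
C\sup_{s\in K}\int_K|s-s'|^{-1/2}e^{-cM|s-s'|}\|f(s',\cdot)\|_{L^2(\T)}\,ds'\le CM^{-1/4}\|f\|_{L^4}.
\]
Each remaining mode $u$ is bounded in $C^1(K)$ and solves $u''=n^2wu-r^2\hat f_n$, with $w\in L^1(K)$. Hence the derivatives $u'$ are equicontinuous when $f$ ranges over a bounded set.

(2) By Lemma \ref{lem:green}(2) and (4), the sequence $\Lambda_n(y,y')$ is positive, decreasing and at most $C/n$. For $|\theta|\le\pi$, Abel summation gives $|G-G_M|\le C/(M|\theta|)$. Splitting the sum at $n\approx1/|\theta|$ gives $|G-G_M|\le C(1+|\log|\theta||)$. Dominated convergence proves the first claim, and the formula follows from \eqref{psi}.

(3) Let $\mu_{s'}=-\partial_\theta f(s',\cdot)$, a positive measure on $(0,\pi/m)$. Integration by parts gives
\[
A(f)=2\iint\sin(m\eta)\,d\mu_{s'}(\eta)\,dy',
\]
which proves the claims on $A$. Let $\vartheta_t$ be the heat kernel of $\T$. For $s\neq s'$ we have $\sum_nn\Lambda_n(s,s')<\infty$, so Lemma \ref{lem:green}(4) and Fubini's theorem yield
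\[
-\partial_\theta\psi_f(s,\theta)=m\iiint\big[\vartheta_{m^2t}(m\theta-m\eta)-\vartheta_{m^2t}(m\theta+m\eta)\big]\,d\mu_{s'}(\eta)\,d\rho_{s,s'}(t)\,dy'.
\]
Jacobi's product formula reads
\[
2\pi\vartheta_t(x)=\prod_{k\ge1}(1-e^{-2kt})\big(1+2e^{-(2k-1)t}\cos x+e^{-(4k-2)t}\big).
\]
It shows that $\vartheta_t$ is a function of $\cos x$ whose derivative is bounded below by a positive continuous function of $t$. The bracket is therefore at least $c(t)\sin(m\theta)\sin(m\eta)$, with $c(t)>0$ continuous.

It remains to find $0<t_0<t_1$ such that $\rho_{s,s'}([t_0,t_1])$ is bounded below on $K\times K$. This follows from
\[
\rho_{s,s'}((0,t_0))\le e\Lambda_{t_0^{-1/2}}\le C\sqrt{t_0},\qquad \int_{t_1}^\infty e^{-4t}d\rho_{s,s'}\le e^{-3t_1}\Lambda_1,\qquad \min_{K\times K}\Lambda_2>0 .\qedhere
\]
\end{proof}

\section{Simply-connected time-periodic solutions}\label{sec:sc}

Until Section \ref{sec:pf1} we allow both $N=1$ and $N=2$. We put $\sigma_1=1$, $\sigma_2=-1$, $U_1=Q$ and $U_2=0$. We write $f_g=\one_{D_g}$ and $\psi_g=\psi_{f_g}$. By \eqref{psi}, $\partial_y\psi_0(y_j)=-U_j$.

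\subsection{Contour dynamics}
In the coordinates $(y,\theta)$, the transport equation for $f=\omega/b$ has the conservative form
\begin{equation}\label{weak}
\partial_tf+\partial_y(\psi_\theta f)-\partial_\theta(\psi_yf)=0 .
\end{equation}

\begin{lem}\label{lem:contour}
If $(\Omega,D)$ is a V-state, then $\one_D(y,\theta-\Omega t)$ solves \eqref{weak} in the sense of distributions.
\end{lem}

\begin{proof}
We must show that $\partial_y(\Psi_\theta\one_D)=\partial_\theta(\Psi_y\one_D)$. By Lemma \ref{lem:pot}(1), $\Psi$ is $C^1$. Near a boundary point where $\Psi=c$, the function $(\Psi-c)\one_D$ is Lipschitz, with gradient $\one_D\nabla\Psi$. Its mixed derivatives commute.
\end{proof}

Let $X$ be the space of functions in $C(\T)^N$ with zero mean, and let $\Pi$ subtract the mean. The solutions are the zeros of the map $F$, with values in $X$, given by
\[
F_j(\Omega,g)(\theta)=\sigma_j\Pi\big[\Omega g_j(\theta)+\psi_g(y_j+g_j(\theta),\theta)\big].
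\]
We have $F(\Omega,0)=0$, and $F$ commutes with rotations and reflections of $\T$.

\subsection{Regularity analysis}

\begin{prop}\label{prop:reg}
For $g$ near $0$, the map $F$ is of class $C^1$, and it is affine in $\Omega$. We have
\[
d_gF_j[k]=\sigma_j\Pi\Big[\big(\Omega+\partial_y\psi_g(y_j+g_j,\cdot)\big)k_j+\sum_i\sigma_iT_{ji}(g)k_i\Big],
\]
where the operators
\[
T_{ji}(g)k(\theta)=\int_\T G\big(y_j+g_j(\theta),y_i+g_i(\eta);\theta-\eta\big)k(\eta)\,d\eta
\]
are compact on $C(\T)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pot}(2), the increment of $\psi_g(y_j+g_j(\theta),\theta)$ from $g$ to $g+k$ is, up to a constant,
\begin{multline*}
k_j(\theta)\int_0^1\partial_y\psi_{g+k}\big(y_j+g_j(\theta)+\tau k_j(\theta),\theta\big)\,d\tau\\
+\sum_i\sigma_i\int_0^1\!\!\int_\T G\big(y_j+g_j(\theta),y_i+g_i(\eta)+\tau k_i(\eta);\theta-\eta\big)k_i(\eta)\,d\eta\,d\tau .
\end{multline*}
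The map $g\mapsto\psi_g$ is continuous into $C^1$, by Lemma \ref{lem:pot}(1). If $G$ is replaced by the continuous kernel $G_M$, the integral operators are compact and depend continuously, in norm, on the two graphs. By Lemma \ref{lem:pot}(2), this replacement changes their norms by $o(1)$ as $M\to\infty$, uniformly in the graphs. All the claims follow.
\end{proof}

\begin{rem}\label{rem:reg}
Let $\Omega_*\neq U_j$ for each $j$. For solutions near $(\Omega_*,0)$ we have $\Psi_y\ne0$ on the boundary, so $g$ is $C^1$. Suppose also that $b$ is positive and $C^{0,\alpha}$ near each $a_j$. Then the interior Schauder estimate \cite[Theorem 8.32]{GT} bounds $\psi_g$, and hence the boundaries, in $C^{1,\alpha}$. By interpolation, solutions that converge uniformly also converge in $C^{1,\alpha'}$ for $\alpha'<\alpha$.
\end{rem}

\subsection{Spectral analysis}
By Proposition \ref{prop:reg}, the operator $d_gF(\Omega,0)$ acts on the Fourier modes of order $n\ge1$ as the symmetric matrix
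\begin{equation}\label{Sn}
S_n(\Omega)=\diag\big(\sigma_j(\Omega-U_j)\big)+\big(\sigma_i\sigma_j\Lambda_n(a_i,a_j)\big)_{i,j}.
\end{equation}
We say that $n$ is \emph{resonant} at $\Omega$ if $\det S_n(\Omega)=0$.

\begin{prop}\label{prop:local}
Let $\Omega_*\neq U_j$ for each $j$, and consider resonances at $\Omega_*$.
\begin{enumerate}
\item If no multiple of $m$ is resonant, then $\Omega_*\notin\Sigma_m$.
\item If $m$ is the only resonant multiple of $m$, and $\Omega_*$ is a simple root of $\det S_m$, then there is an $m$-branch at $\Omega_*$. If no other mode is resonant at all, then every nearby solution with $g\ne0$ is a rotation of a member of the branch.
\item If the product of $\det S_n(\Omega)$ over the resonant multiples $n$ of $m$ changes sign at $\Omega_*$, then $\Omega_*\in\Sigma_m$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $d_gF(\Omega_*,0)$ is a compact perturbation of an isomorphism. This remains true on the subspaces of $2\pi/m$-periodic functions and of even $2\pi/m$-periodic functions. Its kernel is made of resonant modes. By symmetry and the vanishing of the index, its range is the $L^2$-orthogonal of its kernel. The implicit function theorem now gives (1).

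For (2), we work with even $2\pi/m$-periodic functions. The kernel is spanned by $p\cos(m\theta)$, where $p$ spans $\ker S_m(\Omega_*)$. Transversality means that $\sum_j\sigma_jp_j^2\ne0$. This is clear for $N=1$. For $N=2$ it follows from
\[
(\det S_m)'(\Omega_*)=\operatorname{tr}S_m(\Omega_*)\,\frac{p_1^2-p_2^2}{|p|^2}.
\]
Theorem \ref{thm:CR} gives the branch.

Suppose that $m$ is the only resonant mode. By the Lyapunov--Schmidt reduction in $X$, a nearby solution is determined by $\Omega$ and by its projection onto the kernel. After a rotation, this projection is a multiple of $p\cos(m\theta)$. The solution inherits its symmetries, and so it lies on the branch.

For (3), we reduce the equation, in the even $2\pi/m$-periodic class, to the finitely many resonant Fourier modes. The linearization is block diagonal, so the Jacobian of the reduced map at $0$ is the product in the statement. If $\Omega_*\notin\Sigma_m$, the Brouwer degree of this map on a small ball is independent of $\Omega$ near $\Omega_*$. This contradicts the change of sign.
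\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:pf1}
Here $S_n(\Omega)=\Omega-\Omega_n$. By Lemma \ref{lem:green}(3), $\Omega_n$ increases strictly to $Q$. Thus $m$ is the only resonant mode at $\Omega_m$, and the root is simple. Proposition \ref{prop:local}(2) gives the branch and its uniqueness. The closed set $\Sigma_m$ contains all the $\Omega_{km}$, hence also $Q$. It contains nothing else, by Proposition \ref{prop:local}(1). \qed

\section{Doubly-connected time-periodic solutions}\label{sec:dc}

\subsection{The linearized operator}
For $N=2$, formula \eqref{Sn} becomes
\[
S_n(\Omega)=\begin{pmatrix}\Omega-Q+\Lambda_n^{11}&-\Lambda_n^{12}\\-\Lambda_n^{12}&\Lambda_n^{22}-\Omega\end{pmatrix}.
\]
Its determinant has discriminant $\Delta_n$ and roots $\Omega_n^\pm$. Lemma \ref{lem:green}(3), applied with $p=(1,\pm1)$, shows that $\lambda_n^\pm$ decreases strictly to $0$. In particular, $\Omega_n^+\to Q$ and $\Omega_n^-\to0$. The same lemma gives, in the sense of quadratic forms,
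\begin{equation}\label{loewner}
S_{n+1}(\Omega)<S_n(\Omega).
\end{equation}

\begin{lem}\label{lem:res}
Fix $\Omega\in\R$.
\begin{enumerate}
\item If $S_n(\Omega)\le0$, then $0<\Omega<Q$ and no larger mode is resonant.
\item If $n<n'$ are both resonant, then $S_n(\Omega)\ge0\ge S_{n'}(\Omega)$. Hence at most two modes are resonant.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the diagonal entries are nonpositive, so $\Lambda_n^{22}\le\Omega\le Q-\Lambda_n^{11}$. The later matrices are negative definite by \eqref{loewner}. For (2), both ordered eigenvalues decrease strictly with the mode. So it must be the smaller eigenvalue that vanishes at $n$, and the larger one at $n'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}, parts (1)--(3)}
Let $m\ge m_+$. Then $\operatorname{tr}S_m=\Lambda_m^{11}+\Lambda_m^{22}-Q<0$, so $S_m(\Omega_m^\pm)\le0$. The roots are simple because $\Delta_m>0$. Lemma \ref{lem:res}(1) and Proposition \ref{prop:local}(2) prove (1). Part (2) follows from Proposition \ref{prop:local}(2) as well. By Lemma \ref{lem:res}, a second resonance forces $0<\Omega<Q$.

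The tangent vector of an $m$-branch lies in the kernel of $d_gF$. Hence there is no such branch when $\Delta_m<0$. The second inclusion in (3) is Proposition \ref{prop:local}(1). For the first, $0$ and $Q$ belong to $\Sigma_m$ as limits of $\Omega_{km}^\mp$. Now let $n$ be a multiple of $m$ with $\Delta_n>0$, and let $\Omega_*=\Omega_n^\pm\notin\{0,Q\}$. At most one other multiple $n'$ of $m$ is resonant. If there is none, or if $\Delta_{n'}=0$, then Proposition \ref{prop:local}(3) applies. If $\Delta_{n'}>0$, then Proposition \ref{prop:local}(2) applies to the larger of $n$ and $n'$. \qed

\subsection{Proof of Theorem \ref{thm2}, part (4)}
We first arrange a resonance between the modes $m$ and $2m$. A narrow dip in the depth then fixes the sign of their interaction.

\subsubsection*{The resonance}
Take $a_1=1$ and $a_2=\varepsilon$, and let $|\tau-2(m-1)|\le\frac12$. Put $b=\tau\chi+1-\chi$, where the smooth cutoff $\chi$ equals $1$ for $r\le\sqrt\varepsilon$ and $0$ for $r\ge2\sqrt\varepsilon$.

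In the notation of Lemma \ref{lem:green}, $1/u(s')=|q(s'-)|+|q(s'+)|$. Suppose that $b=\beta$ on an interval of $s$-length $L$ adjacent to $s'$. Then the Riccati equation places the corresponding value of $|q|$ between $\frac n\beta\tanh\frac{nL}\beta$ and $\frac n\beta\coth\frac{nL}\beta$. The constants in Lemma \ref{lem:green}(2) depend only on $\sup b$ here. So, as $\varepsilon\to0$, we have $Q\to\frac12$ and
\[
S_n(\Omega)\to\diag\Big(\Omega-\frac{n-1}{2n},\ \frac\tau{2n}-\Omega\Big),
\]
uniformly in $\tau$. Consequently $\Delta_m$ and $\Delta_{2m}$ are positive for small $\varepsilon$, and
\[
\Omega_m^-\to\frac{m-1}{2m},\qquad\Omega_{2m}^-\to\frac{\tau}{4m}.
\]
The corresponding unit kernel vectors $p$ and $p'$ tend, up to sign, to $(1,0)$ and $(0,1)$.

Fix a small $\varepsilon$. Then $\Omega_m^--\Omega_{2m}^-$ has opposite signs at the two ends of the range of $\tau$, and throughout that range
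\[
\mu_1:=p_1^2-p_2^2>0,\qquad \mu_2:=(p_1')^2-(p_2')^2<0 .
\]
Since $\Lambda_n^{12}>0$, we may assume that $p_1$ and $p_1'$ are bounded below by a positive constant.

Next, modify $b$ smoothly on $|r-1|<\delta^2$, so that $\delta\le b\le1$ there and $b(1)=\delta$. The changes in $b$ and $1/b$ tend to $0$ in $L^1$ as $\delta\to0$. These functions are the coefficients of the first-order system for $(u,ru'/b)$. Thus $S_m$ and $S_{2m}$ converge to their previous values, uniformly in $\tau$, and the preceding properties persist. For each small $\delta$ we can therefore choose $\tau$ such that
\[
\Omega_*:=\Omega_m^-=\Omega_{2m}^-\in(0,Q).
\]

\subsubsection*{The quadratic term}
We claim that, for $\|g\|_\infty$ small depending on $\delta$,
\begin{equation}\label{quad}
\Big\|F(\Omega,g)-d_gF(\Omega,0)g-\frac Q\delta\big(\Pi g_1^2,0\big)\Big\|_{L^2}\le C\|g\|_\infty^2,
\end{equation}
where $C$ does not depend on $\delta$.

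Let $\varphi=\psi_g-\psi_0$. The function $f_g-f_0$ is supported within distance $\|g\|_\infty$ of the $y_i$. Since $|\partial_s\Lambda_n|\le1$, the Parseval and Minkowski inequalities give $\|\partial_y\varphi(y,\cdot)\|_{L^2}\le C\|g\|_\infty$ for $y$ near $y_j$. Hence replacing $\varphi(y_j+g_j,\cdot)$ by $\varphi(y_j,\cdot)$ costs $C\|g\|_\infty^2$ in $L^2$. For the same reason, so does replacing $\Lambda_n(y_j,y')$ by $\Lambda_n(y_j,y_i)$ in \eqref{psi}. This last replacement produces the linear term.

It remains to expand $\psi_0$. We have $\partial_y\psi_0=-r^{-2}\int_0^yf_0$. The integral is $1$-Lipschitz, and it equals $Q$ at $y_1$ and $0$ at $y_2$. Moreover, $\partial_y(r^{-2})=-2/\delta$ at $y_1$. This proves \eqref{quad}.

\subsubsection*{The reduced equations}
Since $b$ is smooth, $F$ is $C^\infty$ near $g=0$ as a map on $X\cap C^{1,\alpha}$. To see this, compose $\psi_g$ with the diffeomorphism
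\[
(y,\theta)\mapsto\Big(y+\sum_j\chi_j(y)g_j(\theta),\theta\Big),
\]
where $\chi_j$ is a cutoff equal to $1$ near $y_j$. The result solves an equation in divergence form. Its coefficients (in $C^{0,\alpha}$) and its source (in $L^\infty$, with fixed integral) depend smoothly on $g$, and they do not vary outside a compact set. By the Lax--Milgram theorem in $\dot H^1(\R^2)$ and the Schauder estimate, the solution depends smoothly on $g$ in $C^{1,\alpha}_\loc$, modulo constants. The map $F$ is given by its traces on the two circles.

The operators $T_{ji}(0)$ are convolutions with $L^1$ kernels, so they are compact on $C^{1,\alpha}$. By Remark \ref{rem:reg}, solutions near $(\Omega_*,0)$ are small in $C^{1,\alpha}$. We may therefore perform the Lyapunov--Schmidt reduction in this space. By Lemma \ref{lem:res}, the kernel consists of the functions
\[
p\operatorname{Re}(z_1e^{im\theta})+p'\operatorname{Re}(z_2e^{2im\theta}),\qquad z_1,z_2\in\mathbb C .
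\]
Put $\lambda=\Omega-\Omega_*$ and $\varrho=|\lambda|+|z_1|+|z_2|$. By equivariance under rotations and reflections, the reduced equations have the form
\begin{align*}
\mu_1\lambda z_1+c_1\bar z_1z_2+O(|z_1|\varrho^2)&=0,\\
\mu_2\lambda z_2+c_2z_1^2+O(\varrho^3)&=0,
\end{align*}
with $c_1,c_2$ real. The factor $|z_1|$ in the first remainder comes from the rotation by $\pi/m$. From \eqref{quad} we read off
\[
c_1=\frac Q\delta p_1^2p_1'+O(1),\qquad c_2=\frac Q{2\delta}p_1^2p_1'+O(1).
\]
Fix $\delta$ so small that both are positive.

Suppose that a solution has $z_1\ne0$. After a rotation, $z_1>0$. The first equation gives $z_2=-\mu_1\lambda/c_1+O(\varrho^2)$, so that $\varrho\le C(|\lambda|+z_1)$. The second equation becomes
\[
\frac{|\mu_1\mu_2|}{c_1}\lambda^2+c_2z_1^2=O(\varrho^3),
\]
which is impossible for small $\varrho$. Hence $z_1=0$. By uniqueness in the reduction, the solution is invariant under the rotation by $\pi/m$. \qed

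\section{Global continuation}\label{sec:global}

Throughout this section, gradients and normals are taken in the coordinates $(y,\theta)$.

\subsection{Limits of regular V-states}
Let $(\Omega,D)\in\mathcal S$ be non-radial. Each reflection in the symmetry group acts on $\Gamma_j$ as a nontrivial involution, so it has at most two fixed points there. Hence $\Gamma_j$ meets each ray $\theta\in\frac\pi m\mathbb Z$ exactly once. Its part in the sector $0\le\theta\le\pi/m$ is thus a single arc $\gamma_j$ joining the two sides. By Lemma \ref{lem:pot}(3), $\Psi_\theta<0$ in the open sector. So $\gamma_j$ is a graph $\theta=\Theta_j(y)$ over an interval. For $y$ inside this interval, monotonicity gives $\one_D=\one_{\theta<\Theta_j(y)}$ in the sector.

\begin{lem}\label{lem:lower}
If $\partial D\subset K\times\T$, then $\max_{\Gamma_j}|\Psi_y|\ge c$ for each $j$, where $c>0$ depends only on $b$, $K$ and $m$.
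\end{lem}

\begin{proof}
We have $A:=A(\one_D)=2\sum_j\int_{\gamma_j}\sin(m\theta)\,|dy|>0$. Along $\gamma_j$ we have $|\Psi_\theta|\,|d\theta|=|\Psi_y|\,|dy|$. Multiplying by $\sin(m\theta)$ and using Lemma \ref{lem:pot}(3), we obtain
\[
cA\int_0^{\pi/m}\sin^2(m\theta)\,d\theta\le\int_{\gamma_j}|\Psi_y|\sin(m\theta)\,|dy|\le\frac A2\max_{\Gamma_j}|\Psi_y| .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:compact}
Let $(\Omega_k,D_k)$ be a sequence in $\mathcal S$ whose boundaries stay in a compact subset of the lake. Then a subsequence converges in $\R\times L^1(b\,dx)$. Either the limit belongs to $\mathcal S$ and the convergence also holds in $\mathcal S$, or the limit is as in Theorem \ref{thm3}\textup{(b)}.
\end{lem}

\begin{proof}
We may assume that each $D_k$ is non-radial. Choose $K$ such that the interior of $K\times\T$ contains the given compact set. The stream functions are bounded in $C^1(K\times\T)$.

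We first bound the angular velocities. At an outermost point of $\Gamma_1$ we have $\Psi_y<0$, which bounds $\Omega_k$ from above. If $N=2$, an innermost point of $\Gamma_2$ bounds it from below. If $N=1$ and $\Omega_k$ is very negative, then $\Psi_y<0$ on $K\times\T$, so $D_k=D_g$ with $g\ne0$. Lemma \ref{lem:pot}(1) and (2) give
\[
\|\Pi\psi_g(y_1+g,\cdot)\|_\infty\le C\|g\|_\infty .
\]
The equation $F=0$ then yields $|\Omega_k|\le C$.

Along a subsequence, $\Omega_k\to\Omega$ and $\one_{D_k}\rightharpoonup f$ in $L^4$. Hence $\Psi_k\to\Psi=\psi_f+\Omega y$ in $C^1$. We may also assume that the boundary curves converge, in the Hausdorff distance, to compact connected sets $\Gamma_j$. The function $\Psi$ is constant on each $\Gamma_j$. If $\nabla\Psi\ne0$ on $\Gamma_j$, the implicit function theorem shows that $\Gamma_j$ is a $C^1$ Jordan curve and that the convergence is $C^1$. Indeed, near each point of $\Gamma_j$, the approximating curve contains a whole level arc of $\Psi_k$. We now distinguish two cases.

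\emph{The function $f$ is radial.} Then $\Psi$ is radial. By Lemma \ref{lem:lower}, $\Psi_y\ne0$ at some point of $\Gamma_j$. Being connected, $\Gamma_j$ is a circle, and the volume constraint makes it $\{y=y_j\}$. Thus $f=f_0$ and $\Omega\ne U_j$. Moreover, $D_k=D_{g^k}$ for large $k$, with $0\ne g^k\to0$.

We have $d_gF(\Omega,0)[g^k/\|g^k\|_\infty]\to0$, and this operator is a compact perturbation of an isomorphism. So a subsequence of $g^k/\|g^k\|_\infty$ converges to a nonzero element $h$ of its kernel. Each $\sigma_jh_j$ is even, $2\pi/m$-periodic and nonincreasing on $[0,\pi/m]$. Hence the $m$-th Fourier coefficient of $h$ is nonzero, and $m$ is resonant at $\Omega$. This means that $(\Omega,D_0)\in\mathcal S$.

\emph{The function $f$ is not radial.} By Lemma \ref{lem:pot}(3), $\Psi_\theta<0$ in the open sector. The part of $\Gamma_j$ in the closed sector is therefore the graph of a continuous function $\Theta_j$ on a compact interval, and $\Theta_j$ takes both values $0$ and $\pi/m$. In particular, the sets $\Gamma_j$ have measure zero. Away from them, $\one_{D_k}$ is locally constant for large $k$. Hence $\one_{D_k}$ converges strongly to $f=\one_D$, where $D$ is open and $\partial D\subset\bigcup_j\Gamma_j$. Thus $(\Omega,D)$ is a V-state. For $y$ inside the interval of definition of $\Theta_j$, we still have $\one_D=\one_{\theta<\Theta_j(y)}$ in the sector. So the points of $\Gamma_j$ in the open sector belong to $\partial D$.

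Suppose that $\nabla\Psi\neq0$ on all the $\Gamma_j$. Then they are regular level curves enclosing different volumes, so they are disjoint. It follows that $(\Omega,D)\in\mathcal S$.

Otherwise, by symmetry, $\nabla\Psi$ vanishes at a point $(y_*,\theta_*)$ of some $\Gamma_j$ in the closed sector. Necessarily $\theta_*\in\{0,\pi/m\}$. Let $I_*$ be the component of $\{\Theta_j=\theta_*\}$ that contains $y_*$. On $I_*\times\{\theta_*\}$ the function $\Psi$ is constant, and $\Psi_\theta=0$ by symmetry. So $\nabla\Psi$ vanishes on this set. Since $\Theta_j$ is continuous and not constant, one endpoint of $I_*$ is a limit of points where $0<\Theta_j<\pi/m$. This endpoint gives a stagnation point on $\partial D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Suppose that (a), (b) and (c) all fail. By Lemma \ref{lem:compact}, $\mathcal C$ is compact. It embeds homeomorphically in $\R\times L^4$, and its only radial element is $(\Omega_*,D_0)$. Choose $K$ such that all its boundaries lie in the interior of $K\times\T$.

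Let $\mathcal P$ be the set of functions $0\le f\le1$ that equal $f_0$ outside $K\times\T$ and are even, $2\pi/m$-periodic and nonincreasing for $\theta\in(0,\pi/m)$. It is a closed convex subset of $L^4(K\times\T)$.

\subsubsection*{A compact map near $\mathcal C$}
Let $(\Omega,f)\in\R\times\mathcal P$ be within distance $\varepsilon$ of an element $(\Omega',D')$ of $\mathcal C$, with boundary curves $\Gamma_j'$. Then $\Psi=\psi_f+\Omega y$ is $C^1$-close to the relative stream function of $(\Omega',D')$. Near $\Gamma_j'$, the level sets of $\Psi$ are thus nested Jordan curves, and the enclosed volume is strictly monotone in the level. So, if $\delta$ is small and $\varepsilon$ is small compared with $\delta$, exactly one closed level curve in the $\delta$-neighbourhood of $\Gamma_j'$ encloses the volume $2\pi y_j$. Moreover, it lies within $\delta/2$ of $\Gamma_j'$. We let $\Phi(\Omega,f)$ be the indicator function of the patch bounded by these $N$ curves.

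By compactness of $\mathcal C$, we can choose $\delta$ and $\varepsilon$ uniformly. We can also arrange that two elements of $\mathcal C$ at distance at most $2\varepsilon$ have boundaries within $\delta/2$ of each other. Then $\Phi(\Omega,f)$ does not depend on the choice of $(\Omega',D')$.

The new patch is symmetric, by uniqueness. Its outer normal is $-\nabla\Psi/|\nabla\Psi|$. Hence $\partial_\theta\Phi(\Omega,f)$ is $\Psi_\theta/|\nabla\Psi|$ times the length measure on its boundary. This is nonpositive in the sector, by Lemma \ref{lem:pot}(3). Therefore $\Phi$ takes values in $\mathcal P$.

The curves depend continuously on $(\Omega,\psi_f)\in\R\times C^1$. Let $W$ be the open $\varepsilon/2$-neighbourhood of $\mathcal C$ in $\R\times\mathcal P$. By Lemma \ref{lem:pot}(1), the map $\Phi:\overline W\to\mathcal P$ is continuous and compact. Its fixed points are regular V-states, and $\Phi(\Omega,f_0)=f_0$ wherever it is defined. If $N=2$, we take $\varepsilon$ so small that $\overline W$ excludes the other one of the two points $(\Omega_m^\pm,f_0)$.

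Let $Z$ consist of $(\Omega_*,f_0)$ and the fixed points with $f\ne f_0$. By Lemma \ref{lem:compact}, $Z$ is closed. The inclusion of $Z$ in $\mathcal S$ is continuous. So the component of $(\Omega_*,f_0)$ in $Z$ is contained in $\mathcal C$, and it does not meet $\partial W$. By Lemma \ref{lem:rab}, we reach a contradiction once we show that the index of $f_0$ changes at $\Omega_*$.

\subsubsection*{The index of $f_0$}
Let $\mathcal P_0\subset X$ be the cone of even $2\pi/m$-periodic functions $g$ such that each $\sigma_jg_j$ is nonincreasing on $[0,\pi/m]$. Near $(\Omega_*,f_0)$ the level curves are graphs. So $\Phi(\Omega,f)=f_{\mathcal E(\Omega,f)}$, where $\mathcal E$ is a continuous compact map into $\mathcal P_0$. The map $g\mapsto f_g$, from a neighbourhood of $0$ in $\mathcal P_0$ to $\mathcal P$, is continuous. It is also compact, by Helly's theorem. By the commutativity property, the index of $f_0$ equals the index of $0$ for the map
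\[
g\mapsto\tilde g=\mathcal E(\Omega,f_g)\qquad\text{in }\mathcal P_0 .
\]

The function $\Omega\tilde g_j+\psi_g(y_j+\tilde g_j,\cdot)$ is constant. Expanding as in Proposition \ref{prop:reg}, and using $\sigma_j(\Omega-U_j)<0$, we find $\tilde g=Lg+o(\|g\|_\infty)$, where
\[
(Lg)_j=|\Omega-U_j|^{-1}\sum_i\sigma_i\sigma_jT_{ji}(0)g_i .
\]
For $0\ne g\in\mathcal P_0$, the $m$-th cosine coefficients of the $\sigma_jg_j$ form a nonzero vector with nonnegative entries. On this vector, $L$ acts as the positive matrix
\[
\big(|\Omega-U_j|^{-1}\Lambda_m(a_j,a_i)\big)_{j,i}.
\]
Thus the only possible eigenvalue of $L$ with an eigenvector in $\mathcal P_0$ is the Perron root $\mathsf r(\Omega)$ of this matrix. The Perron vector does provide such an eigenvector.

By \eqref{Sn}, $\mathsf r(\Omega)-1$ has the sign of the largest eigenvalue of $S_m(\Omega)$. We know that $S_m(\Omega_*)\le0$ and that $\Omega_*$ is a simple root of $\det S_m$. Hence this eigenvalue changes sign at $\Omega_*$. By Lemma \ref{lem:amann}, the index is $1$ on one side of $\Omega_*$ and $0$ on the other. This contradiction proves that (a), (b) or (c) holds.

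Finally, the elements of $\mathcal S$ near $(\Omega_*,D_0)$ are graphs. So they lie on the $m$-branch, by Theorem \ref{thm:CR}, and monotonicity fixes the sign of $\xi$. Since $\mathcal C$ is connected and is not a single point, it contains all the small values of $\xi$ with that sign. \qed

\subsection{Proof of Corollary \ref{cor}}
In case (b), the claim follows from the $C^1$ convergence of $\Psi_k$. We therefore assume (a). Write $\ell=\log r$, so that $ds=b\,d\ell$, and let $\beta^{-1}\le b\le\beta$.

We first sharpen Lemma \ref{lem:green}(2). On $(-\infty,s')$, the function $q=u'/u$ solves $q'=n^2b^{-2}-q^2$. Comparison on this half-line gives $n/\beta\le q\le n\beta$. Moreover,
\[
(uu')'=(u')^2+n^2b^{-2}u^2\ge\frac{2n}b\,uu',\qquad (uu')(s'-)\le\frac Cn .
\]
Arguing in the same way on the right of $s'$, we get
\[
n\Lambda_n+|\partial_s\Lambda_n|\le Ce^{-n|\ell-\ell'|}.
\]

For $(\Omega,D)\in\mathcal C$, let $V(\ell)=\sup_\theta|v|$ and $h(\ell)=e^\ell\|\one_D(\ell,\cdot)\|_{L^2(\T)}$. Then $h\le Ce^\ell$, and $\|h\|_{L^2(\R)}\le C$ by the volume constraint. We have $|v|\le C(|\psi_s|+|\psi_\theta|)/r$, and only the modes $|n|\ge2$ occur in the sum in \eqref{psi}. The Cauchy--Schwarz inequality gives
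\[
V(\ell)\le Ce^{-|\ell|}+C\int_\R\big(1+|\ell-\ell'|^{-1/2}\big)e^{-|\ell-\ell'|}h(\ell')\,d\ell' .
\]
Consequently, uniformly on $\mathcal C$, the function $V$ is locally bounded, is bounded in $L^2(\R)$, and tends to $0$ as $\ell\to-\infty$.

By the volume constraint, $\Gamma_j$ meets the circle $|x|=a_j$. Suppose that it also meets the circle $|x|=R$. Since $\Psi$ is constant on $\Gamma_j$, integrating $|\nabla_x\psi|\le\beta V$ along the first circle and then along a ray gives
\[
|\Omega|\,|B(R)-y_j|\le C(1+R).
\]
By (a), there is a sequence in $\mathcal C$ with $R\to0$ or $R\to\infty$.

If $R\to0$, then $\Omega$ stays bounded. On the circle $|x|=R$ we get $|v-\Omega x^\perp|\le V(\log R)+CR\to0$.

If $R\to\infty$, then $|\Omega|\le C/R$. Choose $\ell\in[\frac14\log R,\frac12\log R]$ with $V(\ell)\le C(\log R)^{-1/2}$. The curve $\Gamma_j$ meets the circle $|x|=e^\ell$, and on that circle $|v-\Omega x^\perp|\le V(\ell)+CR^{-1/2}\to0$. \qed

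\appendix
\section{Bifurcation tools}

\begin{thm}[Crandall--Rabinowitz \cite{CR}]\label{thm:CR}
Let $X$ be a Banach space, and let $F$ be a $C^1$ map from a neighbourhood of $(\Omega_*,0)\in\R\times X$ to $X$. Assume that $F(\Omega,0)=0$ and that $\partial_\Omega d_gF$ is continuous. Assume also that $d_gF(\Omega_*,0)$ has kernel $\R g_0\neq\{0\}$, and that its range has codimension one and does not contain $\partial_\Omega d_gF(\Omega_*,0)g_0$. Then the zeros of $F$ near $(\Omega_*,0)$ consist of the line $g=0$ and one continuous curve $(\Omega(\xi),\xi g_0+o(\xi))$ with $\Omega(0)=\Omega_*$.
\end{thm}

We use the fixed point index for compact maps on relatively open subsets of closed convex sets \cite[\S12]{GD}. It is additive and homotopy invariant. It is also commutative: if $T_1$ and $T_2$ are compact maps between open subsets of two such sets, then corresponding isolated fixed points of $T_1T_2$ and $T_2T_1$ have the same index.

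\begin{lem}[{\cite[Lemma 13.1]{Am}}]\label{lem:amann}
Let $\mathcal P_0$ be a closed cone in a Banach space, and let $T$ be a compact map from a neighbourhood of $0$ in $\mathcal P_0$ to $\mathcal P_0$. Assume that $Tg=Lg+o(\|g\|)$, where $L$ is bounded and linear and has no eigenvector in $\mathcal P_0$ with eigenvalue $1$. Then the index of $0$ is $0$ if $L$ has an eigenvector in $\mathcal P_0$ with eigenvalue greater than $1$, and it is $1$ otherwise.
\end{lem}

The last lemma is the argument of Rabinowitz \cite{Ra}, in the form we need.

\begin{lem}\label{lem:rab}
Let $\mathcal P$ be a closed convex subset of a Banach space, and let $W\subset\R\times\mathcal P$ be a bounded open neighbourhood of $(\Omega_*,f_0)$. Let $\Phi:\overline W\to\mathcal P$ be continuous and compact, with $\Phi(\Omega,f_0)=f_0$ whenever $(\Omega,f_0)\in\overline W$. Let $Z$ consist of $(\Omega_*,f_0)$ and the pairs $(\Omega,f)$ with $\Phi(\Omega,f)=f\ne f_0$. Assume that $Z$ is closed, and that the index of $f_0$ takes different values just to the left and just to the right of $\Omega_*$. Then the component of $(\Omega_*,f_0)$ in $Z$ meets $\partial W$.
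\end{lem}

\begin{proof}
The set $Z$ is compact. If the conclusion fails, Whyburn's separation lemma gives an open set $O\ni(\Omega_*,f_0)$ with $\overline O\subset W$ and $Z\cap\partial O=\emptyset$. For $\Omega\ne\Omega_*$, the slice of $Z\cap O$ at $\Omega$ is compact and stays away from $f_0$. Its index is locally constant in $\Omega$. Since $O$ is bounded, this index vanishes on both sides of $\Omega_*$. For $\Omega\neq\Omega_*$ near $\Omega_*$, the index of $f_0$ therefore equals the total index of the slice of $O$. The latter is constant near $\Omega_*$, by homotopy invariance. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, \emph{SIAM Rev.} 18 (1976).
\bibitem{BM} D. Bresch and G. M\'etivier, Global existence and uniqueness for the lake equations with vanishing topography: elliptic estimates for degenerate equations, \emph{Nonlinearity} 19 (2006).
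\bibitem{Bu} J. Burbea, Motions of vortex patches, \emph{Lett. Math. Phys.} 6 (1982).
\bibitem{CFLQ} D. Cao, B. Fan, R. Li and G. Qin, Helical Kelvin waves for the 3D Euler equation, arXiv:2411.02055.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971).
\bibitem{Da} E. N. Dancer, Global solution branches for positive mappings, \emph{Arch. Rational Mech. Anal.} 52 (1973).
\bibitem{DZ} G. S. Deem and N. J. Zabusky, Vortex waves: stationary ``V-states'', interactions, recurrence, and breaking, \emph{Phys. Rev. Lett.} 40 (1978).
\bibitem{DS} J. Dekeyser and J. Van Schaftingen, Vortex motion for the lake equations, \emph{Comm. Math. Phys.} 375 (2020).
\bibitem{HHHM} F. de la Hoz, Z. Hassainia, T. Hmidi and J. Mateu, An analytical and numerical study of steady patches in the disc, \emph{Anal. PDE} 9 (2016).
\bibitem{HHMV} F. de la Hoz, T. Hmidi, J. Mateu and J. Verdera, Doubly connected V-states for the planar Euler equations, \emph{SIAM J. Math. Anal.} 48 (2016).
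\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.
\bibitem{HMW} Z. Hassainia, N. Masmoudi and M. H. Wheeler, Global bifurcation of rotating vortex patches, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{HHRZ} T. Hmidi, H. Houamed, E. Roulley and M. Zerguine, Uniformly rotating vortices for the lake equation, arXiv:2401.14273.
\bibitem{HM} T. Hmidi and J. Mateu, Degenerate bifurcation of the rotating patches, \emph{Adv. Math.} 302 (2016).
\bibitem{HMV} T. Hmidi, J. Mateu and J. Verdera, Boundary regularity of rotating vortex patches, \emph{Arch. Ration. Mech. Anal.} 209 (2013).
\bibitem{HXX1} T. Hmidi, L. Xue and Z. Xue, Unified theory on V-states structures for active scalar equations, \emph{Adv. Math.} (2026).
\bibitem{HXX2} T. Hmidi, L. Xue and Z. Xue, Doubly connected V-states in geophysical models: a general framework, arXiv:2504.08143.
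\bibitem{HTZ} D. Huang, J. Tong and X. Zheng, Uniformly rotating vortex patches with 90-degree corners, arXiv:2608.13134.
\bibitem{KN} G. Keady and J. Norbury, On the existence theory for irrotational water waves, \emph{Math. Proc. Cambridge Philos. Soc.} 83 (1978).
\bibitem{LNP} C. Lacave, T. T. Nguyen and B. Pausader, Topography influence on the lake equations in bounded domains, \emph{J. Math. Fluid Mech.} 16 (2014).
\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \emph{J. Funct. Anal.} 7 (1971).
\bibitem{Wi} J. R. Wilton, On ripples, \emph{Philos. Mag.} 29 (1915).
\end{thebibliography}

\end{document}
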